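# The Long Time Adiabatic Friction of Non-Invariant Random Matrix Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** To first order in the adiabatic approximation, the friction exerted by a fast quantum system on a slow one is proportional to the time integral $I(t)$ of the force autocorrelation function. Auslaender and Fishman calculated $I(t)$ for the invariant Gaussian ensembles, with a force independent of the Hamiltonian. They conjectured that the difference they found between the symmetry classes is generic. The conjecture is proved here for a wide class of ensembles with an analytic probability density. No invariance is assumed, and the force may be correlated with the Hamiltonian. For unitary and symplectic symmetry an inequality valid for all matrix sizes and all times is derived. For Gaussian ensembles with an arbitrary mean in which many levels are mixed, it shows that friction ends after one and two Heisenberg times respectively, up to an exponentially small remainder. For non-Gaussian complex Wigner matrices friction ends at the local Heisenberg time. For orthogonal symmetry $I(t)=A/t+O(t^{-2})$, where $A$ is an explicit integral over level degeneracies.

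## 1 Introduction

A heavy degree of freedom that moves slowly in a fast chaotic environment loses energy to it. Berry and Robbins [1] and Jarzynski [2] showed that, to first order in the velocity, the friction is determined by the time integral of the autocorrelation function of the force. If the fast system has a discrete quantum spectrum, the integral over all times vanishes [1]. Friction is then a transient, and this paper is concerned with how it ends.

Let $H$ be the Hamiltonian of the fast system, with levels $E_n$. Let $V=\partial H/\partial X$, where $X$ is the slow coordinate, and set $\hbar=1$. If the levels are occupied with weights $w(E_n)$, the integral up to time $t$ is

$$
I(t)=\Big\langle\sum_{n\ne m}w(E_n)\,|V_{nm}|^2\,\frac{\sin (E_n-E_m)t}{E_n-E_m}\Big\rangle , \tag{1}
$$

where $\langle\dots\rangle$ is an ensemble average. Division by $\langle \mathrm{Tr}\,w(H)\rangle$ gives the value per state.

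Auslaender and Fishman (AF) [3] evaluated this quantity in random matrix theory (RMT) for the model of Austin and Wilkinson [4],

$$
H=H_1\cos X+H_2\sin X . \tag{2}
$$

Here $H_1$ and $H_2$ are independent members of the Gaussian orthogonal, unitary or symplectic ensemble ($\beta=1,2,4$). In this model $V$ is independent of $H$, and (1) reduces to an integral of the known form factor. Let $T_H=2\pi\rho$ be the Heisenberg time, with $\rho$ the level density. AF found that for infinite matrices $I(t)$ decays as $1/t$ if $\beta=1$. If $\beta=2$ or $4$, it vanishes beyond

$$
t_*=\pi\beta\rho=\tfrac{\beta}{2}\,T_H . \tag{3}
$$

For other models AF retained only neighboring levels, replaced $|V_{nm}|^2$ by its mean, and used the Wigner surmise. For $\beta=2,4$ this gives a Gaussian decay of width comparable to $T_H$. They left the validity of the replacement open, and asked for a physical reason for the difference between the classes.

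Later work has not settled these questions. Bouverot-Dupuis et al. [5] relate late time correlation functions to the form factor, but outside the invariant ensembles they assume that levels and eigenvectors decouple. For Wigner matrices, Cipolloni, Erdős and Schröder [6] control the form factor for $t\ll N^{5/11}$, where $N$ is the matrix size and $T_H\sim N$. They also explain why the universality theorems for local statistics do not give the form factor at $t\sim N$. Exact formulas exist for a fixed matrix plus a member of the Gaussian unitary ensemble [7,8], but they concern the levels alone.

The present paper obtains the long time behavior of (1) without any decoupling assumption. The results are as follows.

- For $\beta=2,4$, inequality (12) bounds $I(t)$ in terms of the smoothed level density of the ensemble itself.
- For Gaussian ensembles with an arbitrary mean, this gives a decay $\exp[-g(t/t_*-1)^2/8]$ beyond $t_*$, Eq. (17). The parameter $g$ measures the number of levels mixed by the randomness.
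- For non-Gaussian complex Wigner matrices, $I(t)$ is smaller than any inverse power of $N$ at all times beyond the local Heisenberg time, Eq. (18).
- For $\beta=1$, Eq. (22) gives a $1/t$ tail with an explicit error. Its amplitude (23) is positive whenever the force splits degeneracies.

The method is to fix the eigenvectors and all levels but one, and to move the remaining level into the complex plane. It builds on two earlier ideas. AF noted that their spacing integral has an entire integrand when $\beta$ is even. Rains [9] used the polynomial form of the eigenvalue density to show that the $k$-th power of a Haar unitary matrix has independent eigenvalues for $k\ge N$. The additional ingredient here is an estimate in which the local density of the zeros of a polynomial takes the place of its degree. It is this estimate that produces the exact time (3).

The models and the basic estimate are presented in Section 2. Section 3 treats unitary and symplectic symmetry, and Section 4 treats orthogonal symmetry. The results and their limitations are discussed in Section 5.

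## 2 Random matrix models

### 2.1 A general RMT model

The matrices $H$ and $V$ are $N\times N$ and Hermitian, with real, complex or quaternion entries. For $\beta=4$ a Kramers doublet counts as one level, and $\mathrm{Tr}$ is the real part of the quaternion trace. We write $H=\sum_nE_nQ_n$ with rank one projectors $Q_n$, so that $|V_{nm}|^2=\mathrm{Tr}(Q_nVQ_mV)$. The real coordinates of $H$ in an orthonormal basis for the trace inner product are denoted by $H_\alpha$.

It is assumed that $\langle\mathrm{Tr}V^2\rangle<\infty$. The ensemble may involve an additional random variable $\xi$ of any kind. For each value of $\xi$ two conditions are imposed, with constants $y_0$, $\Lambda$, $d$ that do not depend on $\xi$.

**(a)** $H$ has a probability density $e^{-U(H)}$. For every $H$ and every rank one projector $Q$, the function $z\mapsto U(H+zQ)$ is analytic for $|\mathrm{Im}\,z|\le y_0$. Its second derivative there has modulus at most $\Lambda$.

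**(b)** The entries of $V$ are polynomials of degree at most $d$ in the $H_\alpha$.

Three examples will be used.

*Gaussian ensembles.* Let $H$ be Gaussian with an arbitrary mean $H_0$, and let the covariance matrix of the $H_\alpha$ be at least $\sigma^2$. Let $\xi$ be independent of $H$. Then (a) holds with $\Lambda=\sigma^{-2}$ and any $y_0$. The force may be any fixed matrix ($d=0$). It may also be jointly Gaussian with $H$, with arbitrary cross correlations. In that case $d=1$, and $\xi$ is the part of $V$ independent of $H$.

*Wigner matrices.* Let the $\sqrt N H_\alpha$ be independent, with density $e^{-\phi}$. Suppose that $\phi$ is analytic and $|\phi''|\le b$ for $|\mathrm{Im}\,z|\le a$. Since $\sum_\alpha Q_\alpha^2=1$, condition (a) holds with $y_0=a/\sqrt N$ and $\Lambda=bN$.

*The model (2) with non-Gaussian entries.* Let $H_1$ and $H_2$ be independent Wigner matrices of this type. Then $H$ and $V$ are in general dependent. Take $\xi=V$ and $d=0$. If $h$ and $v$ are corresponding coordinates of $\sqrt NH$ and $\sqrt NV$, the conditional potential of $h$ is

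$$
\phi(h\cos X-v\sin X)+\phi(h\sin X+v\cos X).
$$

Hence (a) holds with the same $y_0$ and $\Lambda$ as before.

In what follows $y$ is a free parameter with $0<y\le y_0$. The occupation $w$ satisfies $0\le w\le1$ on the real axis, and is analytic and bounded for $|\mathrm{Im}\,z|\le y$. Examples are $w=1$ and a Gaussian energy window.

### 2.2 The distribution of one level and its analytic continuation

Label the levels in random order. By the Weyl integration formula [10], the joint density of the levels and projectors at fixed $\xi$ is

$$
c_N\prod_{j<k}|E_j-E_k|^\beta\,\exp\Big[-U\Big(\sum_jE_jQ_j\Big)\Big]. \tag{4}
$$

The reference measure is $dE_1\cdots dE_N\,dQ$, where $dQ$ is the invariant measure on the ordered projectors.

Now fix $\xi$, all the projectors, and all the levels except $E_n$. The conditional density of $x=E_n$ is

$$
f(x)=Z^{-1}\prod_{j\ne n}|x-E_j|^\beta\,e^{-u(x)} . \tag{5}
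$$

By (a), $u$ is real on the real axis, and analytic with $|u''|\le\Lambda$ in the strip. By (b), $q_m(x)=|V_{nm}|^2$ is a non-negative polynomial of degree at most $2d$. This is exact, and all correlations between levels and matrix elements are retained.

To compare such functions on and off the real axis, introduce

$$
\kappa(s)=\frac{2y^3}{\pi(s^2+y^2)^2}=\Big(1-y\frac{\partial}{\partial y}\Big)\frac{y}{\pi(s^2+y^2)} .
$$

This is a probability density with mean zero and variance $y^2$. For a complex number $\zeta$, put $r=x-\mathrm{Re}\,\zeta$ and $y'=y+|\mathrm{Im}\,\zeta|$. The average of $\ln|x+s-\zeta|$ over $s$, with the Lorentzian weight of width $y$, is $\ln|r+iy'|$. Applying $1-y\,\partial/\partial y$ gives

$$
\int\kappa(s)\ln|x+s-\zeta|\,ds=\ln|r+iy'|-\frac{yy'}{r^2+y'^2}.
$$

For $|\eta|\le y$ one has $|x+i\eta-\zeta|\le|r+iy'|$, and therefore

$$
\ln|x+i\eta-\zeta|\le\int\kappa(s)\ln|x+s-\zeta|\,ds+\frac{yy'}{r^2+y'^2}. \tag{6}
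$$

The last term never exceeds $1$. For real $\zeta$ it equals $y^2/(r^2+y^2)$.

Since $u'(x)$ is real, Taylor's formula can be used first in the imaginary direction and then in the real direction to give

$$
-\mathrm{Re}\,u(x+i\eta)\le-u(x)+\tfrac12\Lambda y^2\le-\int\kappa(s)\,u(x+s)\,ds+\Lambda y^2 . \tag{7}
$$

Define the broadened level density of the individual matrix $H$,

$$
\rho_y(x)=\frac1\pi\sum_j\frac{y}{(x-E_j)^2+y^2},
$$

and the quantities

$$
\Theta(x)=\pi\beta y\,\rho_y(x)+\Lambda y^2+2d,\qquad 
\Gamma=\sup_{x,\ |\eta|\le y}|w(x+i\eta)|\,e^{\Theta(x)} . \tag{8}
$$

Let $\Theta_n$ and $\Gamma_n$ be the same quantities with level $n$ omitted from $\rho_y$. They do not depend on $E_n$, and $\Gamma_n\le\Gamma$.

Consider any function of the form

$$
F(z)=q(z)\prod_{j\ne n}(z-E_j)^{k_j}\,e^{-u(z)},\qquad \deg q\le2d, \tag{9}
$$

with integers $0\le k_j\le\beta$. Sum (6) over the zeros of $F$ and add (7). Jensen's inequality then gives

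$$
|F(x+i\eta)|\le e^{\Theta_n(x)}\exp\int\kappa(s)\ln|F(x+s)|\,ds\le e^{\Theta_n(x)}\int\kappa(s)\,|F(x+s)|\,ds .
$$

Multiplying by $|w(x+i\eta)|$ and integrating over $x$, one obtains the basic estimate

$$
\int|(wF)(x+i\eta)|\,dx\le\Gamma_n\int|F(x)|\,dx,\qquad|\eta|\le y . \tag{10}
$$

## 3 The long time limit for unitary and symplectic symmetry

### 3.1 The general inequality

For $\beta=2,4$ the absolute values in (5) can be dropped, so $f$ is analytic. The function $F_m(z)=q_m(z)f(z)/(z-E_m)$ has the form (9), because level repulsion cancels the pole. It is almost surely integrable, since $\langle\mathrm{Tr}V^2\rangle<\infty$. The conditional mean of the $(n,m)$ term of (1) is

$$
\mathrm{Im}\int w(x)F_m(x)\,e^{it(x-E_m)}\,dx . \tag{11}
$$

By (10) the integrand is absolutely integrable over the strip. The vertical sides of a rectangular contour therefore give a vanishing contribution along a suitable sequence of rectangles, and the contour can be moved to $\mathrm{Im}\,z=y$.

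On the shifted contour, (10) bounds (11) by $\Gamma_ne^{-ty}\int|F_m|$. On the real axis (11) is bounded by $\int|F_m|$. This last integral is the conditional mean of $|V_{nm}|^2/|E_n-E_m|$. Averaging, using $\Gamma_n\le\Gamma$, and summing over $n\ne m$ gives the first main result. Under (a) and (b), for every $N$, every $t>0$ and every $0<y\le y_0$,

$$
\boxed{\;|I(t)|\le\big\langle J\,\min\{1,\Gamma e^{-ty}\}\big\rangle,\qquad J=\sum_{n\ne m}\frac{|V_{nm}|^2}{|E_n-E_m|}\;} \tag{12}
$$

A version without energy denominators is also useful. Apply (10) to $q_mf$ and use $|z-E_m|\ge y$ on the shifted contour. On the real axis use $|\sin\omega t|\le|\omega|t$. For $ty\ge1$ this gives

$$
|I(t)|\le t\,\big\langle\mathrm{Tr}V^2\,\min\{1,\Gamma e^{-ty}\}\big\rangle . \tag{13}
$$

The role of the time (3) is now visible. If $w=1$ and $\rho_y\le\rho$ everywhere, then

$$
\Gamma e^{-ty}\le\exp\big[2d-(t-t_*)y+\Lambda y^2\big]. \tag{14}
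$$

Thus the only information needed about the spectrum is an upper bound on its smoothed density. Even the trivial bound $\pi y\rho_y\le N$ has a consequence. For every Gaussian ensemble of Section 2.1, with $w=1$ and $\sigma^2t^2\ge2$, the choice $y=\sigma^2t/2$ yields

$$
|I(t)|\le t\,\langle\mathrm{Tr}V^2\rangle\,\exp\big[\beta N+2d-\sigma^2t^2/4\big]. \tag{15}
$$

The next two subsections use the actual density, and reach the time $t_*$ itself.

### 3.2 Gaussian ensembles with an arbitrary mean

Let $H$ be Gaussian with any mean, and with covariance between $\sigma^2$ and $K\sigma^2$. Let $w=1$, let $\bar\rho$ be the maximum of the *mean* level density, and put

$$
t_*=\pi\beta\bar\rho,\qquad g=\sigma^2t_*^2 .
$$

Fix $0<\epsilon\le1$. For $t\ge(1+\epsilon)t_*$ choose

$$
y=\tfrac12\sigma^2(t-t_*),\qquad \delta=\epsilon/24,\qquad \Xi=\sigma^2(t-t_*)^2 .
$$

It must be shown that $\rho_y$ rarely exceeds $\bar\rho$ by much. On the grid $x_k=2k\delta y$, $k\in\mathbb Z$, define $Y_k=[\pi y\rho_y(x_k)]^{1/2}$. This is the Euclidean norm of the vector with components $[1+(E_j-x_k)^2/y^2]^{-1/2}$. By the Hoffman–Wielandt inequality [10], $Y_k$ has Lipschitz constant at most $1/y$ as a function of the $H_\alpha$. As a function of standard Gaussian variables, its Lipschitz constant is therefore at most $\lambda=\sqrt K\sigma/y$. Moreover,

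$$
\langle Y_k^2\rangle\le\nu^2\equiv\pi y\bar\rho,\qquad \sum_kY_k^2\le N\Big(1+\frac{\pi}{2\delta}\Big).
$$

Two standard facts about a $\lambda$-Lipschitz function $Y$ of standard Gaussian variables are used [11]. The first is the concentration inequality

$$
\mathrm{Prob}(Y>\langle Y\rangle+r)\le e^{-r^2/2\lambda^2}.
$$

The second is a consequence of Gaussian isoperimetry. If $\mathrm{Prob}(Y>r_0)\le1/2$, then

$$
\mathrm{Prob}(Y>r_0+r)\le\mathrm{Prob}(Y>r_0)\,e^{-r^2/2\lambda^2}.
$$

The first fact allows the choice $r_0=\nu+2\lambda$. Markov's inequality gives $\mathrm{Prob}(Y_k>r_0)\le\langle Y_k^2\rangle/\nu^2$. Taking $r=\delta\nu$ and summing over $k$,

$$
\mathrm{Prob}\big(\sup_kY_k>(1+\delta)\nu+2\lambda\big)\le N\,\frac{1+\pi/(2\delta)}{\nu^2}\,e^{-\delta^2\nu^2/2\lambda^2}. \tag{16}
$$

Here $\nu^2\ge\epsilon g/(2\beta)$, $\lambda^2=4K/\Xi$ and $\Xi\ge\epsilon^2g$. Hence there is a constant $g_0(\epsilon,K)$ such that, for $g\ge g_0$, one has $2\lambda\le\delta\nu$ and $ty\ge1$, and the right side of (16) is at most $Ne^{-\Xi/4}$.

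Between grid points one uses $|\partial_x\ln\rho_y|\le1/y$. Outside the event in (16),

$$
\sup_x\rho_y(x)\le e^\delta(1+2\delta)^2\bar\rho\le(1+\epsilon/4)\,\bar\rho .
$$

Since $\epsilon t_*\le t-t_*$ and $\Lambda y^2=(t-t_*)y/2$, it follows that

$$
\ln\Gamma-ty\le2d-\tfrac14(t-t_*)y=2d-\Xi/8 .
$$

Insert this in (13), and treat the exceptional event by the Cauchy–Schwarz inequality. For $g\ge g_0(\epsilon,K)$ and all $t\ge(1+\epsilon)t_*$, the result is

$$
\boxed{\;|I(t)|\le\big(e^{2d}+\sqrt N\big)\,t\,\big\langle(\mathrm{Tr}V^2)^2\big\rangle^{1/2}\exp\Big[-\frac g8\Big(\frac t{t_*}-1\Big)^2\Big]\;} \tag{17}
$$

No condition was placed on the mean $H_0$. Up to a constant, $g$ is the number of levels within the golden rule width $\sigma^2\bar\rho$.

As an example, let $H_0$ and $K$ be bounded, and let $\sigma^2=N^{-\gamma}$ with $1\le\gamma<2$. Then $\bar\rho\ge cN$, so $g\ge c'N^{2-\gamma}$. This range of $\gamma$ covers the fractal phase of the Rosenzweig–Porter model [8], where the eigenvectors are far from uniformly distributed. For a force of polynomial size and $\gamma=1$, the remainder (17) is exponentially small in $N$.

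The constant in $t_*$ cannot be lowered. For the model (2), the limiting formulas of AF are non-zero just below $T_H$ for $\beta=2$, and just below $2T_H$ for $\beta=4$.

### 3.3 Non-Gaussian ensembles and the local Heisenberg time

Let $\beta=2$, and consider either of the last two examples of Section 2.1. Suppose that $e^{-\phi}$ has mean zero, variance one and subexponential tails. Suppose also that $\langle(\mathrm{Tr}V^2)^2\rangle$ is bounded by a power of $N$. For a fixed energy $|E|<2$ take

$$
w(x)=e^{-N(x-E)^2/2},\qquad y=a/\sqrt N,\qquad t_*=2\pi N\rho_{sc}(E),
$$

where $\rho_{sc}(x)=\sqrt{(4-x^2)_+}/2\pi$.

The rigidity theorem of Erdős, Yau and Yin [12] implies the following for every $D$ and all large $N$. With probability at least $1-N^{-D}$, the number of levels below $x$ differs from $N\int_{-\infty}^x\rho_{sc}$ by at most $N^{1/4}$, for all $x$. On this event, integration by parts and the Hölder continuity of $\rho_{sc}$ with exponent $1/2$ give

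$$
\Theta(x)\le t_*y+CN^{1/2}|x-E|^{1/2}+CN^{1/4}.
$$

Also $\ln|w(x+i\eta)|\le a^2/2-N(x-E)^2/2$. Maximizing the sum over $x$ gives $\ln\Gamma\le t_*y+C'N^{1/3}$.

For $t\ge(1+\epsilon)t_*$ one therefore has $\Gamma e^{-ty}\le e^{-c\sqrt N}$ on this event. Together with the probability bound, this controls (13) for $t\le N^2$. For $t\ge N^2$, the deterministic bound $\ln\Gamma\le2N+O(1)\le ty/2$ suffices. Consequently, for every $\epsilon,D>0$ and all large $N$,

$$
\sup_{t\ge(1+\epsilon)t_*}|I(t)|\le N^{-D}. \tag{18}
$$

The relevant Heisenberg time is thus the one at the energy of the occupied states.

### 3.4 The phases of the propagator

The same estimate controls the whole propagator $e^{-iHt}=\sum_ne^{-iE_nt}Q_n$. Take $w=1$, $d=0$ and $F=f$. A contour shift shows that the conditional mean of $e^{iktE_n}$ has modulus at most $\Gamma_ne^{-|k|ty}$, for every integer $k\ne0$. Sum these Fourier coefficients, using $\Gamma_n\ge1$. The conditional law of $tE_n$ modulo $2\pi$ is then within total variation distance $2\min\{1,\Gamma_ne^{-ty}\}$ of the uniform law.

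The phases can now be replaced, one at a time, by independent uniform phases. The joint law of $\xi$, the projectors and the phases changes in total variation by at most

$$
2N\,\big\langle\min\{1,\Gamma e^{-ty}\}\big\rangle . \tag{19}
$$

Under the conditions of (17), this is at most $2N(N+1)e^{-\Xi/8}$. It is an analogue of the theorem of Rains [9] for non-invariant Hamiltonians. At any one time beyond $(1+\epsilon)t_*$, the random phase approximation holds to this accuracy.

## 4 The long time behavior for orthogonal symmetry

### 4.1 The tail and its amplitude

For $\beta=1$ the density (5) has a kink at every other level, and the contour cannot be shifted. The estimate (10) can still be applied to

$$
F_m(z)=Z^{-1}q_m(z)\prod_{j\ne n,m}(z-E_j)\,e^{-u(z)} .
$$

Put $G=wF_m$. Cauchy's formula on circles of radius $y$, combined with (10), gives

$$
\int|G^{(k)}(x)|\,dx\le k!\,y^{-k}\,\Gamma_n\int|F_m(x)|\,dx . \tag{20}
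$$

Let $h(r)=|G(E_m+r)|$. The conditional mean of the $(n,m)$ term of (1) is $\int h(r)\sin(t|r|)\,dr$. Since $(\sin t|r|)''=2t\,\delta(r)-t^2\sin t|r|$, two integrations by parts give

$$
\int h(r)\sin(t|r|)\,dr=\frac{2h(0)}t-\frac1{t^2}\int\sin(t|r|)\,dh'(r). \tag{21}
$$

The measure $dh'$ consists of the density $\mathrm{sgn}(G)\,G''$ and of non-negative point masses at the zeros of $G$. Its total mass is zero, because $G'$ vanishes at infinity. The point masses therefore add up to at most $\int|G''|$, and the total variation of $dh'$ is at most $2\int|G''|$.

Using (20), averaging and summing, one obtains the second main result. Under (a) and (b), for every $N$, every $t>0$ and every $0<y\le y_0$,

$$
\boxed{\;\Big|I(t)-\frac At\Big|\le\frac{4\langle J\,\Gamma\rangle}{y^2t^2}\;} \tag{22}
$$

where $A$ is the sum of $2\langle h(0)\rangle$ over all $n\ne m$.

All the quantities here are finite. At fixed $N$, $\Gamma$ is bounded. Apply (20), with $w=1$ and $k=2$, to the function $(z-E_m)F_m(z)$. This bounds the first derivative of that function, and hence $\sup|F_m|$, by a constant times $\int q_mf$. Since $\int|F_m|\le2y\sup|F_m|+y^{-1}\int q_mf$, it follows that $\langle J\rangle<\infty$. Finally, $2h(0)\le\int|G'|$ gives $A\le\langle J\Gamma\rangle/y$.

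In terms of (4), the amplitude is an integral over Hamiltonians with a double level $E_1=E_2=x$:

$$
A=2N(N-1)c_N\Big\langle\int dQ\,dx\,dE_3\cdots dE_N\;w(x)\,V_{12}^2\,e^{-U(H)}\prod_{j\ge3}(x-E_j)^2\prod_{3\le j<k}|E_j-E_k|\Big\rangle_\xi . \tag{23}
$$

A rotation of $Q_1$ and $Q_2$ within the degenerate plane leaves $H$ and $V$ unchanged. Averaging over this rotation replaces $V_{12}^2$ by

$$
\tfrac18\big[(V_{11}-V_{22})^2+4V_{12}^2\big].
$$

The bracket is the square of the rate at which a change of $X$ splits the double level. Hence, for $w\not\equiv0$, **$A>0$ unless the force leaves almost every degeneracy unsplit to first order.** In particular, $A>0$ for every fixed $V$ that is not a multiple of the identity.

As a check, $A/2$ is the slope at zero frequency of the level pair density weighted by $|V_{nm}|^2$. In the model (2) one has $\langle V_{nm}^2\rangle=\mu^2$, and the limiting pair correlation at small spacing $s$ is $\pi^2|s|/6$. This gives $A=\mu^2T_H^2/12$ per state, which is the value found by AF.

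### 4.2 The size of the tail for large matrices

It remains to see whether the tail survives at large $N$. Let $H=H_0+W$, with $H_0$ bounded and $W$ distributed as $\exp(-N\,\mathrm{Tr}W^2/4)$. Let $V$ be fixed and $w=1$. For a constant $L$, let $S$ be the mean of $\sum|V_{nm}|^2$, restricted to adjacent levels at distance at most $L/N$ and to the event $\|W\|\le3$.

Write $S$ as an integral over (4), with $E_{1,2}=x\pm\omega/2$, and compare the integrand with that of (23). Adjacency implies

$$
|(E_1-E_j)(E_2-E_j)|\le(x-E_j)^2,\qquad j\ge3 .
$$

Merging the two levels changes $U$ by at most $3L/2+L^2/8N$. The remaining integral of $|\omega|$ equals $L^2/N^2$. Therefore

$$
A\ge\frac{2N^2}{L^2}\,e^{-3L/2-L^2/8N}\,S . \tag{24}
$$

For the error term take $y=1/N$. Then $\ln\Gamma\le5k+1$, where $k$ is the largest number of levels in an interval of length $1/N$. By Theorem 2 of Aizenman et al. [13], an interval of length $\ell$ contains at least $j$ levels with probability at most $(CN\ell)^j/j!$, uniformly in $H_0$.

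A union bound over $O(N)$ intervals, together with the Gaussian tail of $\|W\|$, gives $\langle e^{pk}\rangle\le C_pN$ for every $p$. Hence $\langle\Gamma^3\rangle=N^{o(1)}$. Hölder's inequality, (22) and (24) now yield

$$
\Big|\frac{t\,I(t)}{A}-1\Big|\le N^{o(1)}\,\frac{\langle J^{3/2}\rangle^{2/3}}{S\,t}. \tag{25}
$$

Inequality (25) requires no assumption about the matrix elements. To estimate its order of magnitude, suppose that they have a common size $\mu$, as in the model (2). Then $S\sim N\mu^2$ and $J\sim N^2\mu^2\ln N$, so the right side is $N^{o(1)}T_H/t$.

## 5 Summary and Discussion

The difference between the symmetry classes found by AF has been shown to require neither rotational invariance, nor Gaussian entries, nor a force independent of the Hamiltonian. For unitary and symplectic symmetry the general statement is (12). In the large ensembles of Sections 3.2 and 3.3 it implies that friction ends by the time $\beta T_H/2$. The Gaussian decay of width $T_H$ suggested by the Wigner surmise does not occur in these ensembles. For orthogonal symmetry the $1/t$ tail is present unless the force fails to split degeneracies.

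The derivation also explains the difference. When one level is moved at fixed eigenvectors, its probability density vanishes each time it meets another level. The density therefore resembles $|\sin\pi\rho x|^\beta$. For even $\beta$ this function contains no frequency above $\pi\beta\rho$, and the frequency conjugate to energy is time. The estimate (10) shows that this remains true for an irregular spectrum, up to a broadening controlled by $\Lambda$. For $\beta=1$ each crossing produces a kink, which contains all frequencies. The tail (23) is the contribution of these crossings.

Three limitations should be stated. The shape of $I(t)$ for $t<t_*$ has not been determined for general ensembles. Condition (a) requires smooth randomness in all matrix elements, so strictly banded matrices and individual chaotic systems are not covered. Finally, as in [3], the calculation is of first order in the adiabatic approximation, and does not include Landau–Zener transitions at finite velocity [14].

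## References

[1] M. V. Berry and J. M. Robbins, *Proc. R. Soc. Lond. A* 442, 659 (1993).

[2] C. Jarzynski, *Phys. Rev. Lett.* 74, 2937 (1995).

[3] O. M. Auslaender and S. Fishman, "The quantum-classical crossover in the adiabatic response of chaotic systems", arXiv:chao-dyn/9910016. See also arXiv:chao-dyn/9910007.

[4] E. J. Austin and M. Wilkinson, *Nonlinearity* 5, 1137 (1992).

[5] O. Bouverot-Dupuis, S. Pappalardi, J. Kurchan, A. Polkovnikov and L. Foini, "Random matrix universality in dynamical correlation functions at late times", arXiv:2407.12103.

[6] G. Cipolloni, L. Erdős and D. Schröder, "On the spectral form factor for random matrices", arXiv:2109.06712.

[7] E. Brézin and S. Hikami, *Phys. Rev. E* 55, 4067 (1997); H. Kunz and B. Shapiro, *Phys. Rev. E* 58, 400 (1998).

[8] V. E. Kravtsov, I. M. Khaymovich, E. Cuevas and M. Amini, "A random matrix model with localization and ergodic transitions", arXiv:1508.01714.

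[9] E. M. Rains, *Probab. Theory Relat. Fields* 107, 219 (1997).

[10] G. W. Anderson, A. Guionnet and O. Zeitouni, *An Introduction to Random Matrices* (Cambridge University Press, 2010).

[11] M. Ledoux, *The Concentration of Measure Phenomenon* (American Mathematical Society, 2001).

[12] L. Erdős, H.-T. Yau and J. Yin, *Adv. Math.* 229, 1435 (2012).

[13] M. Aizenman, R. Peled, J. Schenker, M. Shamis and S. Sodin, "Matrix regularizing effects of Gaussian perturbations", arXiv:1509.01799.

[14] M. Wilkinson, *J. Phys. A* 21, 4021 (1988).
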